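# The 27 Lines in the Fiber of the Prym Map

Claude

*Autonomous unpublished manuscript*

Introduction
§1. Pryms
§2. The tetragonal construction
§3. Fibers of $\mathcal P:\mathcal R_6\to\mathcal A_5$
  §3.1 The structure
  §3.2 The ten neighbors
§4. The degree
  §4.1 Good covers
  §4.2 Local monodromy
  §4.3 The count

## Introduction

The Prym map
$$\mathcal P:\mathcal R_6\to\mathcal A_5$$
attaches a principally polarized abelian fivefold to each connected étale double cover of a curve of genus 6. Donagi and Smith [DS] found that its degree is 27. Donagi [D2, Theorem 4.2] then proved that the tetragonal construction arranges a general fiber like the lines on a smooth cubic surface, and that the monodromy group is $WE_6$. Our purpose is to give a simpler proof of Donagi's theorem. We do not treat the separate results of [D2] on genus 5.

The proof in [D2] blows up $\mathcal P$ along the Jacobians and the intermediate Jacobians of cubic threefolds. It takes from [DS] both the degree and the fibers of the blownup map, and follows the tetragonal construction to the limit there. The recent work [LNRS] on monodromy uses the same method.

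Here no special fiber is examined. A general curve of genus 6 has five $g^1_4$'s, so each point of a general fiber lies on five tetragonal triples. One explicit loop shows that monodromy permutes the ten neighbors of a point through a group of order at least 1920. A count of edges then gives at least $1+10+16$ points, with equality only for the configuration of the 27 lines. Given the number 27, this is the entire proof (§§2–3).

In §4 we prove that the degree is 27 as well, so that nothing from [D2] or [DS] is assumed. The main point is that *the local monodromy around any divisor in $\mathcal A_5$ fixes a member of every tetragonal triple*. This comes down to the fact that no quadric in $\mathbf P^3$ contains the root system $D_4$. Another proof of the degree, through an algorithm for Hodge integrals, was recently given by Len, Molcho and Nabijou [LMN].

Several ingredients are old. Lemmas 2.1 and 2.2 are due to Donagi [D1], [D2]; we reprove them, the second by a correspondence in the manner of Kanev [K]. The link between ramification and quadrics goes back to [B2] and [DS]. The covers in our loop are of the type studied in [CDGK]. The end of (3.5) is the classical uniqueness of the generalized quadrangle of order $(2,4)$ [PT], and Lemma 4.1 adapts the usual dimension estimate for Severi varieties [HM, §3.B]. The fixed point property can be seen, after the fact, in Donagi's description of the branch locus [D2, (4.4)]. What is new, as far as I know, is to prove it and the monodromy on neighbors first, and to derive the configuration from them.

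## Notation

We work over $\mathbf C$. A double cover $\widetilde C\to C$ has involution $\iota$, and a superscript "$-$" denotes the anti-invariant part. We write $\mathbf H$ for the Siegel space of genus 5.

## 1. Pryms

We collect the standard facts that we need. Items (1.4) and (1.5) are used only in §4.

**(1.1) Periods.** The space $\mathcal R_6$ is irreducible of dimension $15=\dim\mathcal A_5$, and $\mathcal P$ is dominant [B1]. The Prym variety has period lattice $H_1(\widetilde C,\mathbf Z)^-$, principally polarized by half the intersection form.

Topologically, $\widetilde C$ is an étale double cover of a torus, to which two copies of a surface $T$ of genus 5 are attached. The map $1-\iota$ identifies $H_1(T,\mathbf Z)$ with the period lattice. Hence
$$H_1(\widetilde C,\mathbf Z)^-=(1-\iota)H_1(\widetilde C,\mathbf Z),$$
and homeomorphisms of the cover induce all of $Sp_{10}(\mathbf Z)$ on this lattice.

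**(1.2) Curves of genus 6** ([ACGH, Ch. V], [SB]). The smooth quintic del Pezzo surface $S$ has five conic pencils, permuted faithfully by $\operatorname{Aut}S=\mathfrak S_5$. The smooth members of $|-2K_S|$ are non-hyperelliptic curves of genus 6. A general curve of genus 6 is such a member. It has exactly five $g^1_4$'s; they are cut by the conic pencils and are simply branched.

**(1.3) Differentials.** Let $\widetilde N\to N$ be a double cover of smooth connected curves, possibly ramified, such that $V=H^0(K_{\widetilde N})^-$ has dimension 5. Let $x:N\to\mathbf P^1$ have degree 4. The bundle
$$E=(x_*K_{\widetilde N})^-$$
has rank 4, with $H^0(E)=V$ and $H^1(E)=0$. Thus $\chi(E(k))=5+4k$.

Over a disc $D\subset\mathbf P^1$ free of branch values, name the eight sheets of $\widetilde N$ by the vectors $\pm e_j\in\mathbf R^4$, with $\iota$ acting as $-1$. A form $\omega\in V$ restricts on the sheet $e_j$ to a form $\omega(e_j)$ on $D$. Define $\omega(v)$ for all $v\in\mathbf R^4$ by linearity. An element $q=\sum\omega_k\omega_k'$ of $\operatorname{Sym}^2V$ then gives a quadratic form
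$$q(v)=\sum\omega_k(v)\,\omega'_k(v)$$
with values in the quadratic differentials on $D$.

**(1.4) The codifferential** ([B2, §7], [NR]). The codifferential of the Prym period map, on the deformation space of $\widetilde N\to N$, is the multiplication map
$$m:\operatorname{Sym}^2V\to H^0(2K_{\widetilde N})^{\iota}.$$

**(1.5) Stable covers** ([B1]; see also [FL, §1]). After finite base change, a one-parameter algebraic degeneration in $\mathcal R_6$ has as limit an admissible double cover $\widetilde C\to C$ of a stable curve. Each $C$ has finitely many such covers.

Suppose the Pryms converge in $\mathcal A_5$. Their limit is then the Prym of the limit cover. The deformation space of that cover is smooth of dimension 15, and the period map and the bundle of anti-invariant differentials extend holomorphically over it. If moreover $C$ has exactly one node, there are two possibilities:

- The Prym is a Jacobian or a product.
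- $C$ is irreducible and the cover is ramified over the node. The normalization $\widetilde N\to N$ is then a double cover of a curve of genus 5 with two branch points, and it has the same Prym and the same anti-invariant differentials.

## 2. The tetragonal construction

Let $\Sigma_1=\{\pm e_j\}\subset\mathbf R^4$. Let $\Sigma_2$ and $\Sigma_3$ consist of the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even, respectively odd, number of minus signs. Reflection in a vector of one of these sets preserves that set and exchanges the other two, so the three play symmetric roles. The orthogonal maps preserving each $\Sigma_i$ form the group $WD_4$.

Take $(\widetilde C\to C)\in\mathcal R_6$ and a map $x:C\to\mathbf P^1$ of degree 4. A general fiber of $x$ has 16 lifts to $\widetilde C$. Sending a lift to half the sum of its four sheets identifies them with $\Sigma_2\cup\Sigma_3$.

Since $\widetilde C\to C$ is étale, it has a section over the preimage of any small disc in $\mathbf P^1$. So each local monodromy fixes a lift, and therefore preserves $\Sigma_2$ and $\Sigma_3$. We call these two classes of lifts the *halves* of $x$. In any family of pairs $(\widetilde C\to C,x)$ they form an unramified double cover of the base.

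Each $\Sigma_i$ now defines a tower of smooth curves
$$\widetilde C_i\to C_i=\widetilde C_i/(\pm1)\xrightarrow{\,x\,}\mathbf P^1,$$
the first being the given one. For the rest of this section, $x$ is simply branched.

**Lemma 2.1.** *The monodromy group over $\mathbf P^1$ is $WD_4$. All three covers lie in $\mathcal R_6$, the three pencils are simply branched, and each tower yields the other two.*

**Proof.** The local monodromies are reflections in roots $e_j\pm e_k$, and they generate a group transitive on $\Sigma_1$. After changing the signs of some $e_j$, three of them generate the permutation group $\mathfrak S_4$. By transitivity, another has root $e_j+e_k$. Together these generate $WD_4$. The remaining assertions follow from the symmetry of the $\Sigma_i$. QED

We call the three covers a *triple*.

**Lemma 2.2.** *The members of a triple have isomorphic polarized Pryms. The isomorphism takes $\omega\in V$ to the form on $\widetilde C_i$ which equals $\omega(v)$ on the sheet $v\in\Sigma_i$.*

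**Proof.** For $i=2,3$, let $\sigma$ be the correspondence from $\widetilde C_i$ to $\widetilde C_1$ which sends a sheet $v$ to the four sheets $u$ with $\langle u,v\rangle=\frac12$. It commutes with $\iota$. Writing $[v]$ for the divisor $v-\iota v$, we have
$$\sigma[v]=2\sum_j\langle v,e_j\rangle[e_j].$$
The transpose is given by the symmetric formula, so ${}^t\sigma\,\sigma=4$ on anti-invariant homology.

The divisor $\sigma(v+\iota v)$ is a whole fiber over $\mathbf P^1$, so $\sigma(1+\iota)=0$ on $H_1$. For an integral class $c$ it follows that $\sigma(c)$ is anti-invariant and $\sigma(c-\iota c)=2\sigma(c)$. By (1.1), $\sigma/2$ is therefore an integral map between the period lattices. It is an isometry of unimodular lattices of equal rank, and it respects the Hodge structures. So it is an isomorphism of Pryms. It pulls $\omega$ back to $\frac12\sum_u\omega(u)=\omega(v)$. QED

**Lemma 2.3.** *If the polarized Prym has no automorphisms but $\pm1$, the members of the triple are distinct points of $\mathcal R_6$.*

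**Proof.** By symmetry it suffices to exclude an isomorphism of double covers $\varphi:\widetilde C_1\to\widetilde C_2$. Under the identification of Lemma 2.2, $\varphi$ acts on $V$ as $\pm1$. Since $\chi(E(-1))=1$, there is a non-zero $\alpha\in V$ with $x\alpha\in V$. The ratio of these two forms is $x$ on both curves, so $\varphi$ commutes with $x$.

Hence $\Sigma_1\cong\Sigma_2$ as $WD_4$-sets. But $\operatorname{diag}(1,1,-1,-1)$ has fixed points in $\Sigma_1$ and none in $\Sigma_2$. QED

## 3. Fibers of $\mathcal P:\mathcal R_6\to\mathcal A_5$

### 3.1 The structure

Choose a dense Zariski open set $U\subset\mathcal A_5$ over which $\mathcal P$ is a finite unramified covering. Shrink it so that its points have no automorphisms but $\pm1$, and so that all curves $C$ above it are without automorphisms and general in the sense of (1.2).

Let $\Omega$ be a fiber over $U$, and $G$ the monodromy group. The group $G$ is transitive on $\Omega$ and permutes the triples. Two distinct points are *adjacent*, or *neighbors*, if they lie on a triple. This relation is the tetragonal correspondence.

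**Theorem 3.1** (Donagi–Smith). *$\Omega$ has 27 points.*

**Theorem 3.2** (Donagi). *The tetragonal correspondence on $\Omega$ is isomorphic to the incidence correspondence of the lines on a smooth cubic surface, and $G$ is its full symmetry group $WE_6$.*

Both theorems rest on the following proposition, proved in §3.2. The proof of Theorem 3.1 occupies §4 and does not use Theorem 3.2.

**Proposition 3.3.** *Each $a\in\Omega$ lies on five triples, any two of which meet only in $a$. The stabilizer $G_a$ induces every permutation of these five pairs of neighbors. It also contains elements which preserve each pair and switch the points of any prescribed even number of pairs.*

In particular $|G_a|\ge 120\cdot16=1920$, and $G_a$ is transitive on ordered pairs of neighbors of $a$ taken from different triples.

**Lemma 3.4.** *A point outside a triple is adjacent to at most one of its points. There is a number $\mu\le5$ such that any two points at distance two have exactly $\mu$ common neighbors. Each point has $80/\mu$ points at distance two.*

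**Proof.** If the first assertion fails, some $a$ has two adjacent neighbors on different triples through $a$. By transitivity, all ten neighbors of $a$ are then mutually adjacent. With $a$ they form a connected component which is a complete graph on 11 points. Its 55 edges are partitioned by the triples into sets of three, which is absurd.

So the points at distance two are exactly the ends of the paths $b,a,c$ which use two different triples. The group $G$ is transitive on such paths, so $\mu$ is well defined. Each triple through $c$ contains at most one neighbor of $b$, so $\mu\le5$. Finally, $10\cdot8$ such paths start at $b$. QED

**(3.5) Proof of Theorem 3.2.** We have
$$27\ge1+10+80/\mu,\qquad \mu\le5.$$
So $\mu=5$, and any two distinct non-adjacent points are at distance two. Their five common neighbors lie one on each triple through either of them. Hence:

$(*)$ *There are 27 points, each on five triples. Two points lie on at most one triple. A point outside a triple is adjacent to exactly one of its points.*

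The lines and tritangent planes of a smooth cubic surface satisfy $(*)$, and their symmetry group is $WE_6$, of order 51840 [Do, Ch. 9]. We check that $(*)$ determines the configuration.

Fix $a$, and label its neighbors $(i,\varepsilon)$, where $1\le i\le5$ indicates the triple and $\varepsilon\in\mathbf F_2$. Each of the other 16 points $b$ is adjacent to exactly one point $(i,w_i)$ for each $i$. This defines a word $w(b)\in\mathbf F_2^5$.

Let $b'$ be the third point of the triple through $b$ and $(i,w_i)$. By $(*)$, $b'$ is adjacent neither to $a$ nor to any $(j,w_j)$ with $j\ne i$. So $w(b')$ differs from $w(b)$ in exactly the four places $j\ne i$. The words of weight four span the 16 even words. Hence $w$ is a bijection onto the words of one parity, which we make even by relabeling one pair if necessary. All points are now labeled, and all triples have been described in terms of the labels. This proves uniqueness.

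Thus $G\subset WE_6$. Since $|G|\ge27\cdot1920=51840$, equality holds. QED

### 3.2 The ten neighbors

We prove Proposition 3.3. The five pencils on the curve of $a$ have ten halves. The group $\pi_1(\mathcal P^{-1}U,a)$, which is the stabilizer of $a$ in $\pi_1(U)$, acts on them through a subgroup
$$H\subset\mathbf F_2^5\rtimes\mathfrak S_5.$$

**(3.6) $H$ surjects onto $\mathfrak S_5$.** Over the locus of general curves in $\mathcal M_6$, the monodromy on the pencils is $\mathfrak S_5$: join $C$ to its translates under $\operatorname{Aut}S$ by paths in $|-2K_S|$. The monodromy on points of order two is the simple group $Sp_{12}(\mathbf F_2)$. These groups have no common non-trivial quotient, so the joint monodromy is their product. Thus the loops fixing a given double cover still induce $\mathfrak S_5$. Passing to the Zariski open set $\mathcal P^{-1}U$ does not change this.

**(3.7) $H$ contains the even sign changes.** Write $S$ as the blowup of $\mathbf P^1\times\mathbf P^1$, with coordinates $(x,z)$, at $(1,1),(2,2),(3,3)$. Then $x$ and $z$ are two of the conic pencils. The sections of $-K_S$ are the forms
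$$f=f_0(z)+xf_1(z)+x^2f_2(z)$$
of bidegree $(2,2)$ vanishing at the three points. The quadratics $f_0,f_2$ are arbitrary, and they determine $f_1$ by interpolation.

Let $g$ be a form of bidegree $(2,4)$, double at the three points. Such forms define a system without base points on $S$, the pullback of the conics under a contraction $S\to\mathbf P^2$. Consider
$$C:\ f^2=xg,\qquad\qquad\widetilde C:\ w^2=x.$$

For general $(f,g)$, the curve $C\in|-2K_S|$ is smooth. Indeed, Bertini's theorem applies away from the finitely many points where $f=0$ and $x\in\{0,\infty\}$, and at those points it suffices that $g\ne0$. So the pairs with $C$ smooth form a non-empty Zariski open subset of a vector space, and this subset is connected.

For these pairs, the divisor of $x$ on $C$ is even, so $\widetilde C\to C$ is étale. The cover is connected, since otherwise $\sqrt x$ would be a function of degree 2 on $C$.

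The product of the four values of $x$ on a fiber of $z$ is $f_0^2/f_2^2$. So if $w_1,\dots,w_4$ are the values of $w$ on a lift of a fiber, the halves are distinguished by the signs in
$$w_1w_2w_3w_4=\pm x^2\ \ \text{(pencil } x),\qquad w_1w_2w_3w_4=\pm\frac{f_0(z)}{f_2(z)}\ \ \text{(pencil } z).$$

Let $f'$ be the section of $-K_S$ with outer coefficients $-f_0,f_2$. Put $g'=g+(f'^2-f^2)/x$, a form of the same type as $g$. The pairs $(f,g)$ and $(f',g')$ give the same cover, so a path between them gives a loop of covers. This loop preserves all five pencils. It fixes the halves of $x$ and exchanges those of $z$.

The ten halves form a covering space over the smooth variety of all connected étale double covers of smooth members of $|-2K_S|$. So we may push the loop into the dense Zariski open subset lying over $U$. We obtain an element $(0,1,*,*,*)$ of $H\cap\mathbf F_2^5$. By (3.6), this subgroup is invariant under $\mathfrak S_5$. Adding to our element its image under the transposition $(12)$ gives $(1,1,0,0,0)$, whose permutations span the even vectors.

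**(3.8) The ten neighbors are distinct.** Each half determines a point of $\Omega$, equivariantly under monodromy. By Lemma 2.3, the two halves of one pencil give two distinct points other than $a$.

Suppose halves of two different pencils gave the same point. By (3.7), some loop fixes the first of them and switches the second. Both halves of the second pencil would then give that point, a contradiction.

By Lemma 2.1, every triple containing $a$ comes from one of the five pencils of $a$. This proves Proposition 3.3. QED

## 4. The degree

### 4.1 Good covers

Let $\widetilde C\to C$ be a cover as in (1.5), with normalization $\widetilde N\to N$. Call it *good* if:

1. $C$ is smooth, or is irreducible with a single node over which the cover is ramified;
2. $N$ has no non-constant function of degree $\le3$;
3. for every function $x$ of degree 4 on $N$, we have $E\cong\mathcal O(1)\oplus\mathcal O^3$.

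**Lemma 4.1.** *Outside a subvariety of $\mathcal A_5$ of dimension $\le13$, every cover with the given Prym is good.*

**Proof.** Curves with two or more nodes have at most 13 moduli. Jacobians and products have at most 12. By (1.5), this disposes of (1). So $N$ has genus 6, or genus 5 with two branch points. In either case the covers violating (2) have at most 13 moduli.

Suppose (3) fails. Since $E$ has rank 4 and degree 1, it has a negative summand, and $H^1(E(-1))\ne0$. By Serre duality there is an anti-invariant function $y\ne0$ on $\widetilde N$ whose polar divisor is bounded by that of $x$. The subfield $\mathbf C(x,y^2)$ has index 1, 2 or 4 in $\mathbf C(N)$. We bound the moduli in each case.

*Index 1.* The map $\phi=(1:x:y):\widetilde N\to\mathbf P^2$ is birational onto its image. To a first-order deformation of $(\widetilde N,\iota,\phi)$ attach the form
$$\dot x\,dy-\dot y\,dx.$$
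It does not depend on the local trivializations used to define the dots, and it is anti-invariant. Since $dx\wedge dy$ has a triple pole at infinity, it lies in $H^0(E(3))$, which has dimension 17.

A family of larger dimension would therefore carry, locally, a non-vanishing vector field for which this form is zero. Along its integral curves the image of $\phi$ is constant, and the image determines $(\widetilde N,\iota,\phi)$. So these data have at most 17 moduli. The group $GL_2$ acts on the first two coordinates of $\mathbf P^2$. It leaves the cover unchanged, and its stabilizers embed in the finite group $\operatorname{Aut}\widetilde N$. This leaves at most 13 moduli for the cover.

*Index 2.* Then $N$ has an involution, so it has at most $2g(N)-1$ moduli. The cover has at most 11.

*Index 4.* Then $y^2$ is a non-square polynomial in $x$ of degree $\le2$. After a change of coordinate on $\mathbf P^1$, the cover is obtained by adjoining $\sqrt x$. So the zeros and poles of $x$ on $N$ are even, except at the branch points of the cover. In genus 6 they account for at least 4 of the total ramification 18 of $x$; in genus 5, for at least 3 of 16. There are thus at most 14 other branch values. Up to rescaling $x$, this gives at most 13 moduli. QED

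**Lemma 4.2.** *In the situation of (1.3), suppose $E\cong\mathcal O(1)\oplus\mathcal O^3$. If $q\in\operatorname{Sym}^2V$ satisfies $q(v)=0$ on $D$ for all $v\in\Sigma_1\cup\Sigma_2\cup\Sigma_3$, then $q=0$.*

**Proof.** Write $q(v)=\sum_{j\le k}q_{jk}v_jv_k$. Vanishing on $\Sigma_1$ gives $q_{jj}=0$. For $j<k$, summing $v_jv_k\,q(v)$ over $\Sigma_2\cup\Sigma_3$ gives $q_{jk}=0$. So $q$ lies in the kernel of
$$\operatorname{Sym}^2H^0(E)\to H^0(\operatorname{Sym}^2E).$$

Now $V$ has a basis $\alpha,x\alpha,\beta_1,\beta_2,\beta_3$, where $\alpha,\beta_1,\beta_2,\beta_3$ are independent over $\mathbf C(x)$. The 15 quadratic monomials map to the sections
$$\alpha^2,\quad x\alpha^2,\quad x^2\alpha^2,\quad\alpha\beta_j,\quad x\alpha\beta_j,\quad\beta_j\beta_k$$
of $\operatorname{Sym}^2E$. These are independent over $\mathbf C$, so the kernel is zero. QED

### 4.2 Local monodromy

Let $\widetilde U\subset\mathbf H$ be the preimage of $U$. Since $\mathbf H$ is simply connected, $\pi_1(\widetilde U)$ is generated by *meridians*: small loops around the irreducible hypersurfaces $Z\subset\mathbf H\setminus\widetilde U$, joined to the base point. These act on $\Omega$.

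**Proposition 4.3.** *A meridian fixes at least one point of every triple.*

**Proof.** The meridians around a given $Z$ are conjugate, so we may choose the point $\tau_0\in Z$ at which to work. We take a smooth point of $\mathbf H\setminus\widetilde U$ such that:

- every cover with period $\tau_0$ is good;
- for each such cover, the period map $p:B\to\mathbf H$ on its deformation space satisfies $\operatorname{Im}dp\supset T_{\tau_0}Z$.

Almost every point of $Z$ has the first property, by Lemma 4.1. For the second, note that countably many spaces $B$ account for all good covers. Decompose each $p^{-1}(Z)$ into countably many manifolds, and apply Sard's theorem to their maps to $Z$.

Let $h$ be a reduced local equation of $Z$, and $\tau(s)$ a small transverse disc centered at $\tau_0$. Suppose that the loop around $s=0$ moves all three points of a triple. After a base change $s=t^n$, the three towers $\widetilde C_{i,t}\to C_{i,t}\to\mathbf P^1$ are defined over the field $F$ of meromorphic germs in $t$. We may also assume that the three covers have stable limits at $t=0$. Let $\widetilde N_i\to N_i$ be the normalized limits.

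The spaces of anti-invariant differentials of all three families are identified with one bundle $V_t$, pulled back from $\mathbf H$. For $t\ne0$ this agrees with Lemma 2.2 up to sign. Put
$$q_t=dh|_{\tau(t^n)}\in\operatorname{Sym}^2V_t,\qquad q_0\ne0,$$
and let $m_i(q_t)$ be the resulting quadratic differential on $\widetilde C_{i,t}$. We shall contradict Lemma 4.2.

**(4.3.1) The three differentials tend to zero.** Consider the period map $p$ at the $i$-th limit. If $dp$ were invertible, the $i$-th family would be $p^{-1}(\tau(s))$. This is single-valued in $s$, so the loop would fix the $i$-th point. Therefore $\operatorname{Im}dp=T_{\tau_0}Z$, and $p^*dh$ vanishes at the limit. Applying (1.4) to the deformations of $\widetilde N_i\to N_i$ gives $m_i(q_0)=0$.

So $m_i(q_t)$ is $t$ times a holomorphic section of the square of the relative dualizing sheaf. Near a node $\xi\zeta=t^k$, such a section is a bounded multiple of $(d\xi/\xi)^2$. Hence
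$$\int_{\widetilde C_{i,t}}|m_i(q_t)|=O\bigl(|t|\log(1/|t|)\bigr)\longrightarrow0.$$

**(4.3.2) The first pencil has a limit.** The central fiber of $C_{1,t}$ is reduced and irreducible. The functions in $F+Fx$ with no pole along it form a free $\mathbf C\{t\}$-module of rank 2, in which $1$ is primitive. Change the coordinate $x$ so that $1,x$ is a basis.

The restriction $x_0$ to $N_1$ is not a constant $c$, for otherwise $(x-c)/t$ would lie in the module. The points of a general fiber of $x_0$ deform to distinct points of the nearby fibers of $x$, so $\deg x_0\le4$. Since the limit is good, $\deg x_0=4$.

Thus, over a small general disc $D\subset\mathbf P^1$, the eight sheets of $\widetilde C_{1,t}$ converge to the eight sheets of $\widetilde N_1$. It follows that $q_t(v)\to q_0(v)$ on $D$ for every $v\in\mathbf R^4$.

**(4.3.3) Conclusion.** Let $v\in\Sigma_i$ and $t\ne0$. By Lemma 2.2, $q_t(v)$ is the restriction of $m_i(q_t)$ to the sheet $v$ of $\widetilde C_{i,t}$ over $D$. Therefore
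$$\int_D|q_t(v)|\le\int_{\widetilde C_{i,t}}|m_i(q_t)|\longrightarrow0.$$
So $q_0(v)=0$ for all 24 vectors $v$. Since the first limit is good, Lemma 4.2 gives $q_0=0$, a contradiction. QED

### 4.3 The count

**Lemma 4.4.** *The meridians generate a transitive group of permutations of $\Omega$.*

**Proof.** Let $\mathcal T$ be the Teichmüller space of genus 6. Fixing a topological double cover and a symplectic basis of its period lattice gives a holomorphic period map $p:\mathcal T\to\mathbf H$. Let $\tau\in\widetilde U$ be the base point.

By (1.1), changes of marking realize all of $Sp_{10}(\mathbf Z)$. So every point of $\Omega$ is represented in $p^{-1}(\tau)$. The set $p^{-1}(\widetilde U)$ is the complement of a proper analytic subset of $\mathcal T$, so it is connected. A path in it between two representatives maps to a loop in $\widetilde U$ which carries one point to the other. QED

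**(4.5) Proof of Theorem 3.1.** By Proposition 4.3, a meridian has a fixed point in every connected component of the graph $\Omega$, and so it preserves every component. By Lemma 4.4, the graph is connected.

Since $|\Omega|>1$, some meridian $\gamma$ moves some point $a$. Each of the five triples through $a$ contains a fixed point of $\gamma$. These five points are adjacent to $a$, hence also to $\gamma a$. By Lemma 3.4, adjacent points have only one common neighbor. So $a$ and $\gamma a$ are at distance two, and $\mu=5$.

Now let $b$ be any point at distance two from $a$. Since $\mu=5$, every triple through $b$ contains a neighbor of $a$. So all neighbors of $b$ lie within distance two of $a$. By connectedness, all of $\Omega$ does, and
$$|\Omega|=1+10+80/5=27.$$
QED
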